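\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\Rm}{\mathbb R}\newcommand{\Nm}{\mathbb N}
\newcommand{\Cm}{\mathbb C}\newcommand{\Zm}{\mathbb Z}
\newcommand{\Pm}{\mathbb P}\newcommand{\eps}{\varepsilon}
\newcommand{\mJ}{\mathcal J}\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}\newcommand{\mT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SF}{sf}

\title{Topological protection of nonlinear edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a bulk-edge correspondence for discrete nonlinear Schr\"odinger equations on a disordered half-plane. The linear part is a Chern insulator or a time reversal symmetric insulator with non-trivial $\Zm_2$ index. The disorder is stationary and ergodic along the edge. It is arbitrarily strong near the edge and preserves the bulk gap.

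For a Kerr nonlinearity of either sign acting on the whole half-plane, every frequency in the gap almost surely supports edge states of small positive density that carry a current along the entire infinite edge. In every frequency interval, their mean velocity may be bounded from below in terms of the index and the edge density of states, with the constant of the linear theory. For nonlinearities that saturate within the gap or are confined to a layer, we obtain such states with arbitrarily large currents.

The proof extends the flux insertion arguments of Laughlin and of Fu and Kane to nonlinear equations, replacing the number of eigenvalues below a given energy by a cohomological index.
\end{abstract}

\section{Introduction}

The edge of a two-dimensional topological insulator carries waves that disorder cannot stop. For linear equations, this statement has several rigorous forms. A bulk invariant equals the spectral flow of the edge modes \cite{GP,Hat,PSB} and forces absolutely continuous edge spectrum \cite{BY,BC,BW}. In \cite{Bal}, it is shown that as many modes as the index prescribes cross a random slab without reflection, while, for suitable couplings in a diffusion limit, the others localize; see also \cite{CB}. The protected modes depend on the realization of the disorder and are not small perturbations of the modes of the clean edge.

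Many of the media in which such transport is observed are nonlinear. They include arrays of optical waveguides, polariton lattices and atomic condensates \cite{MR,SLCK,SR}. The objective of this paper is to show that the protection of edge transport against disorder survives in such media.

Nonlinear edge waves on clean edges have been described by envelope equations and by numerical continuation \cite{ACM,KS,LC}. They may be unstable \cite{LRPS}, and strongly nonlinear pulses radiate \cite{JC}. Nonlinear invariants were introduced for one-dimensional lattices in \cite{JD,ZRLY}, and the local topology around a given nonlinear mode is computed in \cite{WLC}. The closest work to ours is \cite{Sone}, which defines a nonlinear Chern number and derives a bulk-edge correspondence for weakly nonlinear, translation invariant systems and for an exactly solvable continuum model. We are not aware of an earlier theorem producing current-carrying nonlinear states along an infinite disordered edge.

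The difficulty is that nonlinearity is never a small perturbation on such an edge. The localized channels produce arbitrarily sharp resonances, where the field may be large however small the current. Moreover, the linear operator is not invertible at any frequency in the gap. Perturbative constructions for random nonlinear lattices \cite{AF,BoW} continue localized eigenfunctions, which carry no current.

\medskip
{\bf Nonlinear lattice model.} We look for solutions $\psi=e^{-iEt}u$ of
\[
 i\partial_t\psi=(H_0+V)\psi\pm f(|\psi|^2)\psi
\]
on a lattice half-plane. Here, $H_0$ is a tight-binding Hamiltonian, for instance that of Haldane or of Kane and Mele, $V$ is a random perturbation, and $E$ lies in the bulk gap. The main examples are the Kerr nonlinearity $f(s)=gs$ and the saturable nonlinearity $f(s)=gs/(1+s)$. An edge state has a power $\rho(u)$ per unit length of edge and a conserved current $\mJ(u)$. Their ratio is its mean velocity. The setting is described in section \ref{sec:model}.

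\medskip
{\bf Protected edge states.} Let $m$ be the absolute value of the Chern number, or $m=2$ for a non-trivial $\Zm_2$ insulator. Let $I$ be an interval in the gap, possibly a single point, and $n$ the number of linear edge states per unit length in a slightly larger interval. For all sufficiently small $J>0$, Theorem \ref{thm:main} provides a frequency in $I$ at which there almost surely exists an edge state with
\begin{equation}\label{eq:intro}
 |\mJ(u)|\geq J+v\rho(u).
\end{equation}
Here, $v$ is $0$ or any positive number below $m|I|/(2\pi n)$, and for the Kerr nonlinearity $\rho(u)\leq C\sqrt J$. In a Chern insulator, the direction of the current is given by the sign of the index. For a clean edge with one channel and short intervals, $m|I|/(2\pi n)$ approaches the group velocity. Theorem \ref{thm:large} removes the restriction on $J$ when the nonlinearity saturates within the gap or acts only in a layer along the edge. By contrast, an edge with a spectral gap at $E$ only carries currents of size $e^{-c/\rho}$ (Proposition \ref{prop:trivial}).

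\medskip
{\bf Topological invariants and flux insertion.} In the argument of Laughlin \cite{Lau}, the edge is closed into a ring, and each flux quantum threading the ring moves eigenvalues across $E$. The $\Zm_2$ version is due to Fu and Kane \cite{FK}; see \cite{DS} for a mathematical treatment. We replace the negative spectral subspace of $H-E$ by the cone over a sublevel set of the nonlinear action, and its dimension by the index of Fadell and Rabinowitz \cite{FR}. Using this index for homogeneous functions as a nonlinear spectral flow is the idea behind Givental's nonlinear Maslov index \cite{Giv,The}. Our way of extracting estimates from the variation of a parameter is related to Struwe's monotonicity argument \cite{Str}.

Section \ref{sec:index} establishes three properties of the difference between the linear and the nonlinear counts. Unless a solution with a large current exists, it grows with every inserted flux quantum. It is even in the presence of time reversal symmetry. Finally, it obeys an upper bound that does not depend on the number of nonlinear sites. In section \ref{sec:flux}, these properties yield solutions on rings of every length for every realization of the disorder. The limit of an infinite edge is taken in section \ref{sec:edge}.

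\section{Nonlinear edge Hamiltonians}\label{sec:model}

Sites are denoted by $z=(x,y)\in\Nm\times\Zm$, with $\Nm=\{0,1,\dots\}$, and fields take values in $\Cm^d$. Rows ($x$ fixed) are parallel to the edge and columns ($y$ fixed) are transverse to it. The unit translation in $y$ is $\tau$. An operator has range $R$ if its kernel vanishes unless $|x-x'|,|y-y'|\leq R$.

\medskip
{\bf Linear Hamiltonian.} Let $H=H_0+V$, where $H_0$ and $V$ are bounded self-adjoint operators of range $R$ on $\ell^2(\Nm\times\Zm;\Cm^d)$, and $H_0$ commutes with $\tau$.
\begin{hypothesis}\label{hyp:gap}
There are an interval $\Delta=(E_0-\gamma,E_0+\gamma)$, an integer $W\geq1$ and $\beta\geq0$ such that, for all $u\in\ell^2$ supported in $\{x\geq W\}$,
\[
 \|(H_0-E_0)u\|\geq(\gamma+\beta)\|u\|,\qquad \|Vu\|\leq\beta\|u\|.
\]
\end{hypothesis}
The first inequality holds when $H_0$ agrees away from the edge with a bulk operator having a gap of half-width $\gamma+\beta$. No smallness is required of $V$ within the strip $x<W$, whose width is arbitrary. We assume no periodicity in $x$. Thus, several sites per cell and interfaces between two insulators are covered by relabeling the rows.

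We say that fermionic time reversal symmetry (TRS) holds if $H_0$ and $V$ commute with the sitewise action of an anti-unitary map $\Theta$ of $\Cm^d$ with $\Theta^2=-1$.

\medskip
{\bf Indices.} The spectral flow $\SF$ of a norm continuous path of bounded self-adjoint Fredholm operators is the net number of eigenvalues passing from $(-\infty,0)$ to $[0,\infty)$; see \cite{Phi}. It is additive under concatenation and direct sums, and invariant under homotopies with fixed endpoints and under homotopies of loops. It is non-negative on non-decreasing paths and even on paths commuting with $\Theta$. It is unchanged when $A_t$ is replaced by $S_t^*A_tS_t$ with $S_t$ continuous and invertible. In finite dimension, it is the decrease in the number $n_-$ of negative eigenvalues.

Let $\hat H_0(k)$ be the action of $H_0$ on fields $e^{iky}\phi(x)$. It inherits the estimate of Hypothesis \ref{hyp:gap}, so that $\hat H_0(k)-E_0$ is Fredholm. Let $S(k)$ be its spectral flow from $0$ to $k$, and define
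\[
 \nu=S(2\pi),\qquad \nu_2=S(\pi)\ {\rm mod}\ 2,
\]
the latter when TRS holds. In that case, $S$ is an even function and $\nu=0$. These are the usual edge indices, which the linear bulk-edge correspondence identifies with the Chern number and the Kane--Mele invariant \cite{GP,Hat}. We say that the edge is {\em non-trivial} in either of the following cases:
\[
\begin{array}{ll}
 \nu\neq0, & \mbox{and we set } m=|\nu|,\ \sigma={\rm sign}(\nu);\\
 \mbox{TRS holds and } \nu_2=1,\quad & \mbox{and we set } m=2,\ \sigma=1.
\end{array}
\]

{\bf Nonlinearity.} For $\kappa=\pm1$ and $W\leq M\leq\infty$, we consider
\begin{equation}\label{eq:nls}
 Hu+\kappa\one_{x<M}f(|u|^2)u=Eu .
\end{equation}
\begin{hypothesis}\label{hyp:f}
The function $f\in C^1([0,\infty))$ satisfies $f(0)=0$, $f'>0$ on $(0,\infty)$, and $\liminf_{s\to\infty}s^2f'(s)>0$.
\end{hypothesis}
Both hypotheses are assumed throughout. For $\delta>0$, define
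\[
 F(s)=\int_0^sf,\qquad G(s)=sf(s)-F(s),\qquad F^*(\delta)=\sup_{s>0}\big(\delta s-F(s)\big)\in(0,\infty].
\]
Since $G'=sf'$, the function $G$ is strictly increasing, $G(s)\geq c\log s-C$, and $f\leq f(1)+G$. Therefore,
\begin{equation}\label{eq:growth}
 s\big(1+f(s)^2\big)\leq Ce^{CG(s)}.
\end{equation}
For the Kerr nonlinearity, $G(s)=gs^2/2$ and $F^*(\delta)=\delta^2/(2g)$. If $\sup f\leq\delta$, then $\delta s-F(s)\geq G(s)$ and $F^*(\delta)=\infty$.

\medskip
{\bf Edge states.} Set $G_y=\sum_{x<M}G(|u(x,y)|^2)$. An {\em edge state} is a solution of \eqref{eq:nls} that is square summable on each column and for which the limits
\[
 \rho(u)=\lim_{\ell\to\infty}\frac1{2\ell+1}\sum_{|y|\leq\ell}\sum_x|u(x,y)|^2,\qquad
 \mG(u)=\lim_{\ell\to\infty}\frac1{2\ell+1}\sum_{|y|\leq\ell}G_y
\]
exist in $[0,\infty]$ and $[0,\infty)$, respectively. These quantities are averaged along the edge but summed across it. The current is
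\[
 \mJ(u)=\langle u,i[H,\one_{y\geq y_0}]u\rangle .
\]
It does not depend on $y_0$, because $(Hu)(z)$ is a real multiple of $u(z)$ at every site.

Multiplying \eqref{eq:nls} by $-1$ changes the signs of $H$, $E$, $\kappa$, $\nu$ and $\mJ$, and preserves $\nu_2$. When TRS holds, $\Theta$ maps solutions to solutions and reverses $\mJ$. All our statements are therefore equivalent for the two signs of $\kappa$, and we take $\kappa=1$ in the proofs.

\section{Topological invariants}\label{sec:index}

\subsection{Index of an invariant set}

Let $Y$ be a finite dimensional complex Hilbert space and $U\subset Y\setminus\{0\}$ an open set invariant under multiplication by $S^1$. Let $e\in H^2(U/S^1;\mathbb Q)$ be the Euler class of $U\to U/S^1$. Following \cite{FR}, we define $\ind U$ as the least $k\geq0$ such that $e^k=0$. When $U$ is a cone, $U/S^1$ is homotopy equivalent to its image $P(U)$ in projective space, and $e$ is the hyperplane class up to sign. We recall the properties we need, with proofs; compare \cite{FR,Giv}.

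\begin{lemma}\label{lem:ind}
(i) $\ind(\Cm^k\setminus\{0\})=k$. If there is a continuous $S^1$-equivariant map $U\to U'$, then $\ind U\leq\ind U'$.

(ii) $\ind(U\cup U')\leq\ind U+\ind U'$.

(iii) Let $q:Y\to\Rm$ be continuous with $q(\zeta w)=|\zeta|^2q(w)$ for $\zeta\in\Cm$, and let $B$ be a Hermitian matrix. Then
\[
 \ind\{(w,\xi):q(w)+\langle\xi,B\xi\rangle<0\}=\ind\{q<0\}+n_-(B).
\]

(iv) Let $\Theta$ be anti-unitary on $Y$ with $\Theta^2=-1$. If $U$ is invariant under all non-zero maps $a+b\Theta$ with $a,b\in\Cm$, then $\ind U$ is even.
\end{lemma}
\begin{proof}
Item (i) follows from the naturality of $e$. For (ii), if $e^k$ vanishes on $U/S^1$ and $e^{k'}$ on $U'/S^1$, they lift to relative classes, whose product vanishes on the union.

For (iii), we diagonalize $B$ and add one variable $\xi\in\Cm$ at a time. For $B\geq0$, apply (i) to the inclusion $w\mapsto(w,0)$ and to the projection. For $B=-1$, let $\hat U=\{q(w)<|\xi|^2\}$. The hyperplane section $\xi=0$ of $P(\hat U)$ is $P(\{q<0\})$. Its complement $\{[w:1]:q(w)<1\}$ is star-shaped. By the Thom--Gysin sequence, the push-forward $H^{2k-2}(P(\{q<0\}))\to H^{2k}(P(\hat U))$ is thus injective for $k\geq1$. It maps $e^{k-1}$ to $\pm e^k$. Since $\hat U$ is not empty, $\ind\hat U=\ind\{q<0\}+1$.

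In (iv), the maps $a+b\Theta$ make $Y$ a quaternionic vector space. Then $P(U)$ is a union of fibers of the $\Cm P^1$ bundle $\Cm P^{2k-1}\to\mathbb HP^{k-1}$. The class $e$ generates the cohomology of the fiber, and $e^2$ is pulled back from the base. By the Leray--Hirsch theorem, $H^*(P(U))$ is a free module with basis $1,e$ over the cohomology of the image of $P(U)$. Hence $e^{2j}=0$ if and only if $e^{2j+1}=0$.
\end{proof}

\subsection{Index theory for general nonlinear Hamiltonians}

Let $\mH$ be the $\ell^2$ space of $\Cm^d$-valued fields on a countable set of sites. Let $X$ be the subspace of fields supported on a fixed finite set, and $\Pi$ the orthogonal projection onto $X$. In this section, sums and maxima over $z$ run over that finite set. For $A$ a bounded self-adjoint Fredholm operator, we consider
\begin{equation}\label{eq:abstract}
 Au+\Pi\big(f(|u|^2)u\big)=0,\qquad \sum_zG(|u(z)|^2)=c,
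\end{equation}
where $c>0$. We first make this problem homogeneous. Define
\[
 p_c(w)=\inf_{\lambda>0}\frac1\lambda\Big(c+\sum_zF(\lambda|w(z)|^2)\Big).
\]
Then $p_c\geq0$, $p_c(\zeta w)=|\zeta|^2p_c(w)$, and $p_c(w)=0$ when $\Pi w=0$. When $\Pi w\neq0$, the infimum is attained at the unique $\lambda$ such that $\sum_zG(\lambda|w(z)|^2)=c$. This $\lambda$ is a $C^1$ function of $(c,w)$, and
\begin{equation}\label{eq:dp}
 \nabla p_c(w)=2\Pi\big(f(\lambda|w|^2)w\big),\qquad \partial_cp_c(w)=\lambda^{-1}.
\end{equation}
By homogeneity, both expressions extend continuously by zero to $\Pi w=0$, and $\nabla p_c$ is globally Lipschitz, locally uniformly in $c$.

We next reduce to finite dimension. A finite dimensional space $Y\supset X$ is {\em admissible} if the compression $A_\perp$ of $A$ to $Y^\perp$ is invertible. Any finite dimensional $Y_0\supset X$ becomes admissible after we add the kernel of the compression of $A$ to $Y_0^\perp$. For $w\in Y$, let $\hat w$ be the unique element of $w+Y^\perp$ such that $A\hat w\in Y$. The Schur complement $A_Yw=A\hat w$ is Hermitian on $Y$, and $A$ is congruent to $A_Y\oplus A_\perp$. We define
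\begin{equation}\label{eq:D}
 q(w)=\langle w,A_Yw\rangle+p_c(w),\qquad D(A,c)=n_-(A_Y)-\ind\{q<0\}.
\end{equation}
The integer $D$ counts the negative directions that are lost because of the nonlinearity.

It does not depend on $Y$. Indeed, any two admissible spaces are contained in a third one, so consider $Y\subset Y'$. The block $B$ of $A_{Y'}$ on $Y'\ominus Y$ is invertible, and the corresponding Schur complement is $A_Y$. Completing the square, which does not modify the component in $Y$, turns the function $q$ on $Y'$ into $q(w)+\langle\xi,B\xi\rangle$. By Lemma \ref{lem:ind}(iii), both terms defining $D$ increase by $n_-(B)$.

\begin{proposition}\label{prop:bound}
We have $0\leq D(A,c)\leq\dim X$. If $A$ has no essential spectrum in $[-\delta,0]$ and has $N$ eigenvalues in $[-\delta,0)$, then
\begin{equation}\label{eq:bound}
 D(A,c)\leq N+\frac{dc}{F^*(\delta)}.
\end{equation}
\end{proposition}
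\begin{proof}
By Lemma \ref{lem:ind}(iii), the cone $\{\langle w,A_Yw\rangle<0\}$ has index $n_-(A_Y)$. It contains $\{q<0\}$ and is contained in $\{q<0\}\cup\{\Pi w\neq0\}$. This gives the first claim. Similarly,
\begin{equation}\label{eq:cover}
 \{\langle w,(A_Y+\delta\Pi)w\rangle<0\}\subset\{q<0\}\cup U,\qquad U=\{p_c(w)>\delta\|\Pi w\|^2\}.
\end{equation}
The difference $n_-(A_Y)-n_-(A_Y+\delta\Pi)$ is the spectral flow along the segment from $A$ to $A+\delta\Pi$. Continuing to $A+\delta$ along a non-decreasing segment, we see that it is at most the flow from $A$ to $A+\delta$, which equals $N$. It remains to bound $\ind U$.

Fix $s$ with $\Gamma=\delta s-F(s)>0$. Choosing $\lambda=s/\max_z|w(z)|^2$ and using the convexity of $F$, we find
\[
 s\,p_c(w)\leq c\max_z|w(z)|^2+F(s)\|\Pi w\|^2 .
\]
Every $w\in U$ therefore satisfies $\max_z|w(z)|^2>\frac\Gamma c\|\Pi w\|^2$. We use a thresholding map, as in estimates for the widths of $\ell^p$ balls \cite{Tsu}:
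\[
 w\mapsto\Big(\big(|w(z)|^2-\tfrac\Gamma c\|\Pi w\|^2\big)_+\,w(z)\Big)_z\in X .
\]
It is continuous and equivariant, does not vanish on $U$, and its values are supported on at most $j=\lfloor c/\Gamma\rfloor$ sites. A generic linear map $X\to\Cm^{dj}$ is injective on each of the finitely many coordinate subspaces with at most $j$ sites. Composing the two maps gives $\ind U\leq dc/\Gamma$. We conclude by optimizing over $s$ and applying Lemma \ref{lem:ind}(ii) to \eqref{eq:cover}.
\end{proof}

The next result shows that spectral flow accumulates in $D$ unless a solution with a prescribed property exists.

\begin{theorem}\label{thm:flow}
Let $A_t$ be a $C^1$ path of self-adjoint Fredholm operators and $c(t)>0$ a $C^1$ function, for $a\leq t\leq b$. Assume that $\ker A_t\cap X^\perp=\{0\}$, and that every solution $u$ of \eqref{eq:abstract} for $(A_t,c(t))$ satisfies
\begin{equation}\label{eq:slow}
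 \langle u,\dot A_tu\rangle+\dot c(t)>0 .
\end{equation}
Then $D(A_b,c(b))-D(A_a,c(a))+\SF(A_t)\geq0$.
\end{theorem}
\begin{proof}
Admissibility is an open condition and the conclusion is additive in the interval. We may thus assume that one space $Y$ is admissible for all $t$. Then $\SF(A_t)=n_-(A_{a,Y})-n_-(A_{b,Y})$, and we need to show that $\ind\{q_b<0\}\leq\ind\{q_a<0\}$.

Let $w\neq0$ be a critical point of $q_t$. If $\Pi w=0$, then $\hat w\in\ker A_t\cap X^\perp$, which is excluded. By \eqref{eq:dp}, $u=\sqrt\lambda\,\hat w$ then solves \eqref{eq:abstract}. Since $\partial_t\hat w\in Y^\perp$ and $A_t\hat w\in Y$, we have
\[
 \partial_tq_t(w)=\langle\hat w,\dot A_t\hat w\rangle+\frac{\dot c}\lambda=\frac{\langle u,\dot A_tu\rangle+\dot c}{\lambda}>0 .
\]
By compactness of the unit sphere and homogeneity, there is $K>0$ such that $\partial_tq_t+K|\nabla q_t|^2>0$ on $[a,b]\times(Y\setminus\{0\})$. So $q_t(w(t))$ increases along the non-zero solutions of $\dot w=K\nabla q_t(w)$. The flow of this Lipschitz vector field from time $b$ back to time $a$ maps $\{q_b<0\}$ equivariantly into $\{q_a<0\}$. Lemma \ref{lem:ind}(i) concludes the proof.
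\end{proof}

\subsection{Mod 2 index theory for TR nonlinear Hamiltonians}

Kramers degeneracy takes the following form.
\begin{proposition}\label{prop:kramers}
If $A$ commutes with $\Theta$, then $D(A,c)$ is even.
\end{proposition}
\begin{proof}
The admissible space $Y$ constructed from $Y_0=X$ is invariant under $\Theta$, and $A_Y$ commutes with $\Theta$. Thus $n_-(A_Y)$ is even. At each site, $w(z)$ and $\Theta w(z)$ are orthogonal and have the same norm. For $|a|^2+|b|^2=1$, the real linear map $a+b\Theta$ therefore preserves every $|w(z)|$. It also commutes with $A_Y$, and so it preserves $q$. Lemma \ref{lem:ind}(iv) applies to $\{q<0\}$.
\end{proof}

\section{Flux insertion}\label{sec:flux}

In this section, $V$ is deterministic. For $L>2R$, let $V^L$ be the $L$-periodic operator whose kernel agrees with that of $V$ for $0\leq y,y'<L$ and does not couple different periods. Then $H^L=H_0+V^L$ satisfies Hypothesis \ref{hyp:gap} with the same constants. Let $H^L(\theta)$ be its action on fields such that
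\begin{equation}\label{eq:twist}
 u(x,y+L)=e^{i\theta}u(x,y),
\end{equation}
which we identify with elements of $\mH=\ell^2(\Nm\times\{0,\dots,L-1\};\Cm^d)$. This is a half-infinite cylinder threaded by a flux $\theta$. Only the matrix elements across the seam depend on $\theta$, through factors $e^{\pm i\theta}$. For solutions of \eqref{eq:nls} with $H^L$ in place of $H$, this gives
\begin{equation}\label{eq:current}
 \langle u,\partial_\theta H^L(\theta)u\rangle=\mJ(u).
\end{equation}

For $V=0$, the operator $H^L(\theta)$ is the direct sum of $\hat H_0((\theta+2\pi j)/L)$ over $0\leq j<L$. Hypothesis \ref{hyp:gap} thus gives, for general $V$,
\[
 \|(H^L(\theta)-E_0)u\|\geq\gamma\|u\|\quad\mbox{for $u\in\mH$ vanishing on $\{x<W\}$}.
\]
No non-zero element of the spectral subspace of $\Delta$ satisfies this inequality. Hence the spectrum of $H^L(\theta)$ in $\Delta$ consists of at most $dWL$ eigenvalues, and no corresponding eigenvector vanishes on $\{x<W\}$.

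\begin{lemma}\label{lem:sf}
For $E\in\Delta$, the spectral flow of $H^L(\theta)-E$ over $0\leq\theta\leq2\pi$ is $\nu$. When TRS holds, any path $H^L(\theta(t))-E(t)$ with $E(t)\in\Delta$ and with $\theta$ joining two consecutive multiples of $\pi$ has spectral flow $\nu_2$ mod $2$.
\end{lemma}
\begin{proof}
Deform $V$ to $0$ and $E$ to $E_0$. The operators remain Fredholm, so the flow over a period is unchanged. When TRS holds, the operators at $\theta\in\pi\Zm$ commute with $\Theta$ during the deformation, so the parity of the flow over a half-period is unchanged as well. For $V=0$, the first claim follows from the direct sum decomposition. The flow over $[0,\pi]$ is
\[
 \sum_{j=0}^{L-1}\Big[S\Big(\frac{(2j+1)\pi}L\Big)-S\Big(\frac{2j\pi}L\Big)\Big]\equiv\sum_{l=0}^{2L-1}S\Big(\frac{l\pi}L\Big)\equiv S(\pi)\quad{\rm mod}\ 2,
\]
because the terms $l$ and $2L-l$ are equal. The other half-periods follow from $\nu=0$.
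\end{proof}

From now on, we fix $I=[E_-,E_+]$, possibly a single point, and $\delta>0$ such that
\[
 I_\delta=[E_--\delta,E_++\delta]\subset\Delta .
\]
Let $N_L$ be the number of eigenvalues of $H^L(0)$ in $I_\delta$.

\begin{theorem}\label{thm:ring}
Assume that the edge is non-trivial and $W\leq M<\infty$. Let $J>0$ and let $Q$ be a positive integer such that
\begin{equation}\label{eq:cond}
 mQ>N_L+\min\Big\{\frac{2\pi dJQ}{F^*(\delta)},\ dML\Big\}.
\end{equation}
Then there are $E\in I$, $\theta\in\Rm$, and $u\in\mH$ solving \eqref{eq:nls} for $H^L(\theta)$, such that
\begin{equation}\label{eq:ring}
 \sigma\mJ(u)\geq J+\frac{|I|}{2\pi Q}\|u\|^2,\qquad \sum_{y=0}^{L-1}G_y\leq7JQ .
\end{equation}
\end{theorem}
\begin{proof}
Let $X$ be the space of fields supported in $\{x<M\}$. We insert $Q$ flux quanta while lowering the frequency and raising $c$. For $0\leq t\leq T=2\pi Q$, set
\[
 A_t=H^L(-\sigma t)-E_++\frac{|I|}Tt,\qquad c(t)=c_0+Jt,\qquad D_t=D(A_t,c(t)).
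\]
Here, $0<c_0\leq JQ/2$ is so small that \eqref{eq:cond} still holds with $2\pi JQ$ replaced by $c(T)$. Solutions of \eqref{eq:abstract} along this path satisfy the second inequality in \eqref{eq:ring}, and by \eqref{eq:current},
\[
 \langle u,\dot A_tu\rangle+\dot c=-\sigma\mJ(u)+\frac{|I|}T\|u\|^2+J .
\]
Assume that none of them satisfies the first inequality in \eqref{eq:ring}. Then \eqref{eq:slow} holds. Since $M\geq W$, Theorem \ref{thm:flow} applies on every subinterval.

Let $N'$ be the number of eigenvalues of $H^L(0)$ in $[E_-,E_+)$. Varying the flux first and the frequency next, we find that the total spectral flow is $N'-|\nu|Q$. When $\nu\neq0$, Theorem \ref{thm:flow} and $D_0\geq0$ give
\begin{equation}\label{eq:lower}
 D_T\geq mQ-N'.
\end{equation}
In the TRS case, consider each of the $2Q$ intervals $[j\pi,(j+1)\pi]$. By Proposition \ref{prop:kramers}, $D_t$ is even at both ends. By Lemma \ref{lem:sf}, the spectral flow is odd. The non-negative integer in Theorem \ref{thm:flow} is therefore at least $1$. Summing over $j$ gives \eqref{eq:lower} with $m=2$.

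On the other hand, $A_T=H^L(0)-E_-$ has at most $N_L-N'$ eigenvalues in $[-\delta,0)$. Proposition \ref{prop:bound} yields
\[
 D_T\leq N_L-N'+\min\Big\{\frac{d\,c(T)}{F^*(\delta)},\ dML\Big\}<mQ-N',
\]
which contradicts \eqref{eq:lower}.
\end{proof}

Condition \eqref{eq:cond} holds with $Q$ proportional to $L$ as soon as $J<mF^*(\delta)/(2\pi d)$. For the Kerr nonlinearity, this reads
\[
 J<\frac{m\delta^2}{4\pi dg}.
\]
This threshold depends neither on $L$, nor on $M$, nor on the disorder near the edge.

\section{Infinite random edges}\label{sec:edge}

\subsection{Protected and unprotected transport}

Let $\Omega$ be the set of perturbations $V$ as in section \ref{sec:model}, with fixed $R$, $W$, $\beta$ and a fixed bound on $\|V\|$, and commuting with $\Theta$ in the TRS case. It is a compact metrizable space for the convergence of matrix elements. Let $\Pm$ be any probability measure on $\Omega$ that is invariant and ergodic under $\tau$. This includes periodic, quasi-periodic and Anderson-type perturbations. The linear edge density of states in $I_\delta$ is
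\[
 n=\liminf_{L\to\infty}\frac{\mathbb E\,N_L}L\leq dW .
\]
We can now state our main results.

\begin{theorem}\label{thm:main}
Assume that the edge is non-trivial and $M=\infty$. Let $v=0$, or let $v>0$ satisfy $2\pi vn<m|I|$. Then there are $J_0,C>0$ such that the following holds. For every $0<J\leq J_0$, there is $E\in I$ such that, for $\Pm$-almost every $V$, \eqref{eq:nls} has an edge state $u$ with
\begin{equation}\label{eq:main}
 \sigma\mJ(u)\geq J+v\rho(u),\qquad \mG(u)\leq CJ,
\end{equation}
where $v\rho=0$ if $v=0$. For the Kerr nonlinearity, $u$ is bounded and $\rho(u)\leq C\sqrt J$.
\end{theorem}

\begin{theorem}\label{thm:large}
Assume that the edge is non-trivial, $v>0$, and either

(a) $M=\infty$, $\sup f\leq\delta$, and $2\pi vn<m|I|$; or

(b) $W\leq M<\infty$ and $2\pi v(n+dM)<m|I|$.

\noindent Then the conclusion \eqref{eq:main} holds for every $J>0$. Moreover, the power per unit length of $u$ in the rows $x\geq r$ is at most $Ce^{-\alpha r}\rho(u)$. The constants $C,\alpha>0$ do not depend on $J$.
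\end{theorem}

\begin{remark}\rm
The choice $I=\{E\}$ and $v=0$ shows that Theorem \ref{thm:main} applies at every frequency in $\Delta$. When $|I|>0$, every $v<m|I|/(2\pi dW)$ is allowed there, however strong the disorder near the edge. When TRS holds, $\cos\phi\,u+\sin\phi\,\Theta u$ is a solution with the same intensity as $u$, and its current varies continuously from $\mJ(u)$ to $-\mJ(u)$. Every current in $[-J,J]$ is then attained exactly.
\end{remark}

The assumption on the index cannot be dropped. The next result applies, for instance, to a weakly perturbed atomic insulator.

\begin{proposition}\label{prop:trivial}
Let $f(s)=gs$, $M=\infty$, and assume that $E$ is not in the spectrum of $H$. There are $c,C>0$ such that every edge state with $\rho(u)\leq c$ satisfies $|\mJ(u)|\leq Ce^{-c/\rho(u)}$.
\end{proposition}

The theorems are obtained by sending $L\to\infty$ in Theorem \ref{thm:ring}. The main issue is that the current could escape to $x=\infty$ along a chain of bulk solitons. Section \ref{sec:decay} provides the estimates that control this effect, and the proofs are completed in sections \ref{sec:limit} and \ref{sec:kerr}.

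\subsection{Confinement to the edge}\label{sec:decay}

Let $u$ solve \eqref{eq:nls} with $E\in I$, for $H$ or for $H^L$. We split off the part of the nonlinear potential that cannot close the gap:
\[
 U=\one_{x<M}\min\{f(|u|^2),\delta\},\qquad h=(H+U-E)u=-\one_{x<M}\big(f(|u|^2)-\delta\big)_+u .
\]
We also define $\mT_r(y)=\sum_{x\geq r}\sum_{|y'-y|\leq R}|u(x,y')|^2$.

\begin{lemma}\label{lem:decay}
There are $\alpha,C>0$, independent of $V\in\Omega$, $L$, $M$, $E$ and $u$, such that if $e^{-\alpha|y|/2}|u(x,y)|^2$ is bounded, then for all $r\geq0$ and $y\in\Zm$,
\begin{equation}\label{eq:decay}
 \mT_r(y)\leq C\sum_{z'}e^{-\alpha|y'-y|-\alpha(r-x')_+}\big(\one_{x'<W}|u(z')|^2+|h(z')|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
This is the usual Combes--Thomas argument. Let $2\varphi(z')=-\alpha|y'-y|-\alpha(r-x')_+-\eta x'$ with $0<\eta\leq\alpha\leq1$. Then $e^\varphi u\in\ell^2$, and $\|e^\varphi He^{-\varphi}-H\|\leq C\alpha$ since $H$ has finite range. The distance from $I$ to $\Rm\setminus\Delta$ exceeds $\delta$. For small $\alpha$, the bounded operator $B=e^\varphi(H+U-E)e^{-\varphi}$ thus satisfies $\|Bw\|\geq c\|w\|$ for $w$ supported in $\{x\geq W\}$. Apply this to $w=\one_{x\geq W}e^\varphi u$, for which $Bw=e^\varphi h-B\one_{x<W}e^\varphi u$, and let $\eta\to0$.
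\end{proof}

There is $G_*>0$ such that $h(z)\neq0$ implies $G(|u(z)|^2)>G_*$. Column $y$ contains at most $G_y/G_*$ such sites. By \eqref{eq:growth}, for a constant $C_1$ at least as large as the one appearing there,
\begin{equation}\label{eq:column}
 \sum_{x<W}|u(x,y)|^2\leq Ce^{C_1G_y},\qquad \sum_x|h(x,y)|^2\leq Ce^{C_1G_y}\one_{G_y>G_*}.
\end{equation}
We call $y$ {\em $\Lambda$-regular} if $G_{y'}\leq\Lambda(1+|y'-y|)$ for all $y'$. A given $y'$ violates this inequality for at most $2G_{y'}/\Lambda$ values of $y$. If $y$ is $\Lambda$-regular, then $h$ vanishes within distance $G_*/\Lambda-1$ of column $y$. For $\Lambda\leq\alpha/(2C_1)$, \eqref{eq:decay} and \eqref{eq:column} therefore give
\begin{equation}\label{eq:regular}
 \mT_r(y)\leq Ce^{-\alpha r}+Ce^{-c/\Lambda}.
\end{equation}

Finally, let $\mJ^r(V,u)$ be the part of the double sum $\langle u,i[H,\one_{y\geq0}]u\rangle$ over pairs of sites with $\min(x,x')<r$. It is a finite sum, $\mJ^0=0$, and
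\begin{equation}\label{eq:Jr}
 |\mJ(u)-\mJ^r(V,u)|\leq C_2\mT_r(0).
\end{equation}

\subsection{Limit of long rings}\label{sec:limit}

We prove Theorems \ref{thm:main} and \ref{thm:large} together. It suffices to obtain \eqref{eq:main} with $J/2$ in place of $J$ in the first inequality.

\medskip
{\bf Solutions on long rings.} Choose $b>0$ such that $mb>n$, or $mb>n+dM$ in case (b), and such that $v_*=|I|/(2\pi b)$ exceeds $v$ if $v>0$. Choose $0<\eps\leq\frac1{12}$ with $(1-3\eps)v_*\geq v$. These choices do not depend on $J$.

By the ergodic theorem and Fatou's lemma, there is $V_0\in\Omega$ whose translates equidistribute with respect to $\Pm$ and for which $\liminf N_L/L\leq n$. We work along a sequence of $L$ realizing this lower limit. We apply Theorem \ref{thm:ring} to $V_0$ with $Q=\lceil bL\rceil$, replacing $M$ by $L$ if $M=\infty$. In the setting of Theorem \ref{thm:main}, \eqref{eq:cond} holds for large $L$ provided that $J_0$ is small. In the setting of Theorem \ref{thm:large}, it holds for large $L$ and every $J$. We obtain frequencies $E_L\in I$ and solutions $u_L$, which we extend to the half-plane by \eqref{eq:twist}. With $\mJ_L=\mJ(u_L)$ and $\rho_L=\rho(u_L)$,
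\begin{equation}\label{eq:L}
 \sigma\mJ_L\geq J+(1-o(1))v_*\rho_L,\qquad \mG(u_L)\leq8bJ .
\end{equation}

{\bf The current stays near the edge.} We claim that there is $K$, which may depend on $J$ but not on $L$, such that for a proportion at least $1-\eps$ of the columns $y$ in a period,
\begin{equation}\label{eq:claim}
 C_2\mT_r(y)\leq Ke^{-\alpha r}+\frac J8\quad\mbox{for all }r\geq0 .
\end{equation}
In the setting of Theorem \ref{thm:main}, let $\Lambda=16bJ/\eps$. By \eqref{eq:L}, a proportion at most $\eps$ of the columns are not $\Lambda$-regular. The claim follows from \eqref{eq:regular} after decreasing $J_0$, since $e^{-c/\Lambda}=o(J)$.

In the setting of Theorem \ref{thm:large}, $h$ vanishes in case (a) and is supported in $\{x<M\}$ in case (b). Let $B_y$ be the sum in \eqref{eq:decay} for $r=0$. Then $\mT_r(y)\leq Ce^{-\alpha r}B_y$, and $|\mJ_L|\leq CB_y$ for every $y$. Since $|h|\leq|(H^L-E_L)u_L|$ pointwise, the mean of $B_y$ over a period is at most $C\rho_L$. By Markov's inequality, it suffices to show that $\rho_L$ is bounded.

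The part of $B_y$ coming from $|y'-y|>\ell$ has mean at most $Ce^{-\alpha\ell}\rho_L$. The sum of $G_{y'}$ over $|y'-y|\leq\ell$ has mean at most $8bJ(2\ell+1)$. Pick $y$ at which both quantities are at most three times these bounds. By \eqref{eq:column} and \eqref{eq:L}, for large $L$,
\[
 \tfrac12v_*\rho_L\leq|\mJ_L|\leq C(\ell,J)+Ce^{-\alpha\ell}\rho_L .
\]
Here $v_*>0$, so a large fixed $\ell$ bounds $\rho_L$. This proves \eqref{eq:claim}.

\medskip
{\bf Passage to the limit.} Taking $r=0$ in \eqref{eq:claim} shows that $\mJ_L$ is bounded. Along a subsequence, $\mJ_L\to\mJ_\infty$ and $E_L\to E$. Consider the probability measures
\[
 \mu_L=\frac1L\sum_{y=0}^{L-1}\delta_{(\tau^yV_0,\,\tau^yu_L)}
\]
on $\Omega\times(\Cm^d)^{\Nm\times\Zm}$ with the product topology, where $\tau^y$ moves column $y$ to the origin. They are tight, by the bound on $\mG(u_L)$ if $M=\infty$ and by the bound on $\rho_L$ otherwise. Let $\mu$ be a subsequential limit. It is translation invariant and its first marginal is $\Pm$. At each fixed site, $(\tau^yV_0,\tau^yu_L)$ satisfies \eqref{eq:nls} with frequency $E_L$ for all but a bounded number of $y$, once $L$ is large. Hence $\mu$-almost every pair $(V,u)$ solves \eqref{eq:nls} with frequency $E$.

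By the ergodic theorem, $\rho(u)$ and $\mG(u)$ exist $\mu$-almost surely. By Fatou's lemma and \eqref{eq:L},
\begin{equation}\label{eq:means}
 \int(J+v_*\rho)\,d\mu\leq\sigma\mJ_\infty,\qquad \int\mG\,d\mu\leq8bJ .
\end{equation}
Almost every $u$ is square summable on each column. This is clear if $v_*>0$. Otherwise $M=\infty$, and $\mG(u)<\infty$ implies $G_y=o(|y|)$. By \eqref{eq:growth} and \eqref{eq:column}, Lemma \ref{lem:decay} then applies and its right-hand side is finite. Almost every $u$ is thus an edge state.

The set
\[
 \mathcal C=\big\{(V,u):\ |\mJ^r(V,u)-\mJ_\infty|\leq Ke^{-\alpha r}+J/4\ \mbox{ for all } r\big\}
\]
is closed. By \eqref{eq:Jr}, \eqref{eq:claim} and conservation of the current, $\mu_L(\mathcal C)\geq1-\eps-o(1)$. Hence $\mu(\mathcal C)\geq1-\eps$. Applying Markov's inequality to \eqref{eq:means}, we find that the three conditions
\[
 (V,u)\in\mathcal C,\qquad \mG(u)\leq\frac{8bJ}\eps,\qquad (1-3\eps)\big(J+v_*\rho(u)\big)\leq\sigma\mJ_\infty
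\]
hold simultaneously with probability at least $1-\eps-\eps-(1-3\eps)=\eps$. When they hold, we let $r\to\infty$ and obtain
\[
 \sigma\mJ(u)\geq\sigma\mJ_\infty-\frac J4\geq\frac J2+v\rho(u).
\]

Consider the set of $V$ admitting an edge state of frequency $E$ that satisfies this inequality and $\mG\leq8bJ/\eps$. It is the projection of a Borel set and so is measurable for the completion of $\Pm$. It is translation invariant and has probability at least $\eps$. By ergodicity, it has probability one. This proves \eqref{eq:main}.

In the setting of Theorem \ref{thm:large}, $\rho(u)$ is finite, so Lemma \ref{lem:decay} applies to $u$. Averaging $\mT_r(y)\leq Ce^{-\alpha r}B_y$ over $y$ gives the exponential decay and completes the proof of that theorem. \qed

\subsection{Case of the Kerr nonlinearity}\label{sec:kerr}

Let $f(s)=gs$ and $M=\infty$. The equation gives $g|u(z)|^3\leq C_3\max|u(z')|$, where $z'$ runs over the sites within range $R$ of $z$. If $g|u(z)|^2\geq2C_3$, one of these sites has at least twice the amplitude. Iterating, we obtain exponential growth along a path with bounded steps, which contradicts $G_y=o(|y|)$. Every edge state therefore satisfies $g|u|^2<2C_3$.

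It follows that $|h|^2\leq CG(|u|^2)$. Also, $\sum_{x<W}|u(x,y)|^2\leq C\sqrt{G_y}$. Averaging \eqref{eq:decay} with $r=0$ gives $\rho\leq C(\sqrt\mG+\mG)$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Proposition \ref{prop:trivial}]
The proof of Lemma \ref{lem:decay} now applies with $W=0$ and with $\delta$ equal to half the distance from $E$ to the spectrum. The first term in \eqref{eq:regular} is then absent.

For any $\Lambda>4\mG(u)$, there is a $\Lambda$-regular column. Indeed, the columns $|y'|\leq2\ell$ exclude at most $2(4\ell+1)(\mG+o(1))/\Lambda<2\ell+1$ values of $y$ for large $\ell$. The other columns exclude no $y\in[-\ell,\ell]$, because $G_{y'}=o(|y'|)$. Hence $|\mJ(u)|\leq Ce^{-c/\Lambda}$ whenever $4\mG(u)<\Lambda\leq\alpha/(2C_1)$. Since $g|u|^2<2C_3$, we have $\mG\leq C_3\rho$, and the result follows.
\end{proof}

\section{Conclusions}

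The integer and $\Zm_2$ indices of a linear insulator protect edge transport for the associated nonlinear Schr\"odinger equation. On rings, Theorem \ref{thm:ring} gives a lower bound on the attainable current that is independent of the length and of the edge disorder. On an infinite ergodic edge, Theorems \ref{thm:main} and \ref{thm:large} provide exact time-harmonic solutions whose mean velocity is controlled by the index and the linear density of states. When the edge is gapped, this velocity vanishes with the density.

Several questions are not answered here. We make no claim about the dynamical stability of these states, which may fail even without disorder \cite{LRPS}. In the absence of TRS, the current is bounded from below but not prescribed exactly. For a Kerr medium filling the half-plane, the states are small and confined in the mean, but we do not exclude sites with amplitude of order one, of which there are at most $CJ$ per unit length. Finally, the continuous Dirac models of \cite{Bal} would require an additional compactness argument, since the nonlinearity then no longer acts on a finite dimensional space.

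\begin{thebibliography}{99}
\bibitem{ACM} M.~J. Ablowitz, C.~W. Curtis, Y.-P. Ma, Linear and nonlinear traveling edge waves in optical honeycomb lattices, Phys. Rev. A 90 (2014), 023813.
\bibitem{AF} C. Albanese, J. Fr\"ohlich, Periodic solutions of some infinite-dimensional Hamiltonian systems associated with non-linear partial difference equations I, Comm. Math. Phys. 116 (1988), 475--502.
\bibitem{Bal} G. Bal, Topological protection of perturbed edge states, arXiv:1709.00605.
\bibitem{BY} S. Becker, M. Yang, Don't mind the gap: absolutely continuous edge spectrum in a mobility gap, arXiv:2609.25000.
\bibitem{BC} A. Bols, C. Cedzich, Absolutely continuous edge spectrum of topological insulators with an odd time-reversal symmetry, Lett. Math. Phys. 114 (2024), 99.
\bibitem{BW} A. Bols, A.~H. Werner, Absolutely continuous edge spectrum of Hall insulators on the lattice, Ann. Henri Poincar\'e 23 (2022).
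\bibitem{BoW} J. Bourgain, W.-M. Wang, Quasi-periodic solutions of nonlinear random Schr\"odinger equations, J. Eur. Math. Soc. 10 (2008), 1--45.
\bibitem{CB} B. Chen, G. Bal, Scattering theory of topologically protected edge transport, arXiv:2307.13540.
\bibitem{DS} G. De Nittis, H. Schulz-Baldes, Spectral flows associated to flux tubes, Ann. Henri Poincar\'e 17 (2016), 1--35.
\bibitem{FR} E.~R. Fadell, P.~H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, Invent. Math. 45 (1978), 139--174.
\bibitem{FK} L. Fu, C.~L. Kane, Time reversal polarization and a $Z_2$ adiabatic spin pump, Phys. Rev. B 74 (2006), 195312.
\bibitem{Giv} A.~B. Givental, Nonlinear generalization of the Maslov index, Adv. Soviet Math. 1 (1990), 71--103.
\bibitem{GP} G.~M. Graf, M. Porta, Bulk-edge correspondence for two-dimensional topological insulators, Comm. Math. Phys. 324 (2013), 851--895.
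\bibitem{Hat} Y. Hatsugai, Chern number and edge states in the integer quantum Hall effect, Phys. Rev. Lett. 71 (1993), 3697.
\bibitem{JD} L. Jezequel, P. Delplace, Nonlinear edge modes from topological 1D lattices, arXiv:2107.10016.
\bibitem{JC} T.~I. Johnson, J.~T. Cole, Chiral solitary waves in a nonlinear topological insulator model, arXiv:2604.18870.
\bibitem{KS} Y.~V. Kartashov, D.~V. Skryabin, Modulational instability and solitary waves in polariton topological insulators, arXiv:1609.09533.
\bibitem{Lau} R.~B. Laughlin, Quantized Hall conductivity in two dimensions, Phys. Rev. B 23 (1981), 5632.
\bibitem{LC} D. Leykam, Y.~D. Chong, Edge solitons in nonlinear-photonic topological insulators, Phys. Rev. Lett. 117 (2016), 143901.
\bibitem{LRPS} Y. Lumer, M.~C. Rechtsman, Y. Plotnik, M. Segev, Instability of bosonic topological edge states in the presence of interactions, Phys. Rev. A 94 (2016), 021801.
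\bibitem{MR} S. Mukherjee, M.~C. Rechtsman, Observation of unidirectional solitonlike edge states in nonlinear Floquet topological insulators, Phys. Rev. X 11 (2021), 041057.
\bibitem{Phi} J. Phillips, Self-adjoint Fredholm operators and spectral flow, Canad. Math. Bull. 39 (1996), 460--467.
\bibitem{PSB} E. Prodan, H. Schulz-Baldes, Bulk and Boundary Invariants for Complex Topological Insulators, Springer, 2016.
\bibitem{SLCK} D. Smirnova, D. Leykam, Y. Chong, Y. Kivshar, Nonlinear topological photonics, Appl. Phys. Rev. 7 (2020), 021306.
\bibitem{Sone} K. Sone, M. Ezawa, Y. Ashida, N. Yoshioka, T. Sagawa, Nonlinearity-induced topological phase transition characterized by the nonlinear Chern number, Nature Physics 20 (2024), 1164.
\bibitem{Str} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988), 19--64.
\bibitem{SR} A. Szameit, M.~C. Rechtsman, Discrete nonlinear topological photonics, Nature Physics 20 (2024).
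\bibitem{The} D. Th\'eret, Rotation numbers of Hamiltonian isotopies in complex projective spaces, Duke Math. J. 94 (1998), 13--27.
\bibitem{Tsu} M. Tsukamoto, Macroscopic dimension of the $\ell^p$-ball with respect to the $\ell^q$-norm, J. Math. Kyoto Univ. 48 (2008).
\bibitem{WLC} S. Wong, T.~A. Loring, A. Cerjan, Probing topology in nonlinear topological materials using numerical $K$-theory, arXiv:2307.08374.
\bibitem{ZRLY} D. Zhou, D.~Z. Rocklin, M. Leamy, Y. Yao, Topological invariant and anomalous edge modes of strongly nonlinear systems, arXiv:2012.14103.
\end{thebibliography}

\end{document}
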